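\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\sL{\mathsf L}
\def\sU{\mathsf U}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cI{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Time dispersion and the optimal bandwidth of a superlens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superlens restores the evanescent waves that carry sub-wavelength detail, and time dispersion confines this effect to a narrow band of frequencies. We determine how wide the band can be for a passive device of arbitrary design. If spatial frequencies up to $K$ are to be carried across a working distance $D$, the optimal relative bandwidth is asymptotic to $Ce^{-KD}$. We compute $C$ as a function of the permitted error, for the Maxwell system and for scalar waves. When the task is to cancel a layer of vacuum, a homogeneous Veselago slab is asymptotically optimal among electromagnetic media. When the task is only to form an image, the optimum among reciprocal media is described by an elliptic function and is approached by finite stacks of Drude and Lorentz layers. For scalar waves, both optima are approached by high-contrast composites with frequency-independent coefficients.
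\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physics context and the question of optimality}

A slab with permittivity and permeability $\e=\mu=-1$ refocuses propagating waves \cite{Veselago} and undoes the decay of evanescent ones \cite{Pendry}. It is a lens of unlimited resolution, and in fact it cancels a layer of vacuum of its own thickness \cite{PR}. This prediction is one of the main reasons for the interest in metamaterials.

Negative parameters necessarily depend on frequency, so the ideal values cannot be kept over a band. For the homogeneous slab the consequences are well understood. The resolution improves only logarithmically as the parameters approach $-1$, see \cite{Smith,Merlin,PN}, and only logarithmically with the time of observation \cite{GS,WP}. Lind-Johansen, Seip and Skaar \cite{LSS} found the passive permittivity that stays closest to $-1$ on a given band, and hence the best resolution of such a slab. Related bounds on material parameters are obtained in \cite{GuSj}.

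These results concern one design. A metamaterial, however, can be structured in any way. Cherednichenko, Ershova and Kiselev \cite{CEK} showed, following Zhikov \cite{Zhikov}, how critical-contrast composites produce time-dispersive behaviour, and proposed them as a means of building media with prescribed dispersion. This raises the question of which dispersion one should prescribe, and how much can be gained. Is the logarithmic law a defect of the homogeneous slab, or does it bind every structure? What is the best possible lens?

Bounds that hold for all structures are known for other tasks, such as cloaking \cite{CM,CMW} and radiative heat transfer \cite{ZMM}. The survey \cite{MM} singles out, as a general theme, the question of when structuring improves on a homogeneous medium. Bounds on resolution at one frequency, under restrictions on the contrast and the phase of the permittivity, appear in \cite{Abbe}. We are not aware of an earlier design-independent bound on the bandwidth of a superlens. In this paper we prove such bounds and show that they are sharp.

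\subsection{Results and mathematical framework}

We use units in which the speed of light and the central frequency equal one. The device occupies a slab of any thickness. The object and image planes lie outside it, at distances whose sum is $D$. The device must reproduce spatial frequencies up to $K$, with relative error at most $\eta$, on a band of relative width $B$. The diffraction limit corresponds to $K=1$.

Our first result, Theorem \ref{thm:explicit}, is that every passive device obeys
\begin{equation}\label{intro1}
\frac{B}{1+B/2}\le\frac{16}{1-\eta}\exp\Bigl(-D\sqrt{K^2-(1+B/2)^2}\Bigr),\qquad K\ge2,\quad B\le1.
\end{equation}
We then find the limit of $e^{KD}B$, as $K\to\infty$, for the best device. There are two natural tasks. In \emph{cancellation}, the region between the two planes must behave as if it had zero thickness, in reflection as well as in transmission. In \emph{imaging}, only the transmitted field is prescribed. By Theorems \ref{thm:slab}, \ref{thm:stack} and \ref{thm:composite}, the limits are as follows.
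\begin{equation}\label{table}
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|c}
&\text{cancellation}&\text{imaging (reciprocal devices)}\\ \hline
\text{Maxwell media}&\dfrac{2\eta}{1-\eta^2}&\dfrac{\pi}{2\Lambda(\eta)}\\
\text{scalar waves, arbitrary devices}&\dfrac{4\eta}{1-\eta^2}&\dfrac{\pi}{\Lambda(\eta)}
\end{array}
\end{equation}
The function $\Lambda$ is given by \eqref{Lambda}, and $\Lambda(\eta)=\log(2/\eta)-1+o(1)$ as $\eta\to0$. The first row allows any geometry, anisotropy, dielectric contrast and dispersion. Its only restriction, besides passivity, is a fixed bound on the permeability at imaginary frequencies.

As in \cite{CEK}, the analysis is carried out on the boundary, in terms of an $M$-matrix. For an arbitrary device we construct a $2\times2$ Herglotz matrix whose total mass is controlled by the static limit. Herglotz functions and their sum rules are used in a similar spirit in \cite{GuSj,CM,ZMM}. The lens condition confines an entry of this matrix to a disc, which leads to a weak-type inequality for Cauchy transforms. We find its sharp form by the method of superharmonic majorants, which goes back to Davis \cite{Davis}; see also \cite{Strz}. The extremal matrices are then realised in two ways: by layered media, through Potapov's factorisation \cite{Potapov}, and by periodic graphs with soft edges. The second construction draws on the idea of building responses from elementary connections, as in \cite{CES,MS}.

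\subsection{Interpretation in terms of metamaterials}

The logarithmic law cannot be avoided by design. For example, at a working distance of one wavelength, $D=2\pi$, and with $\eta=1/2$, inequality \eqref{intro1} shows that a threefold improvement on the diffraction limit requires $B<10^{-6}$.

For cancellation, structuring does not even improve the constant: the homogeneous slab is asymptotically optimal. For imaging it does help. The bandwidth of that slab is of order $\sqrt\eta\,e^{-KD}$, whereas the optimum is of order $e^{-KD}/\log(1/\eta)$. Finally, for scalar waves, composites of the kind proposed in \cite{CEK}, with frequency-independent damping added, perform as well as any passive system.

We note the limits of these statements. The constructions omit a fixed, arbitrarily small set of grazing waves, and require exponentially accurate tuning. We do not estimate the number of layers or the contrast they need. For imaging by non-reciprocal devices we do not find the exact constant, but we show that as $\eta\to0$ it exceeds the reciprocal one by a factor of at most $2+o(1)$.

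\section{Slab setup}

The device occupies $\{0<x_3<d\}\subset\R^3$, and we number the two faces by $j=1,2$. The time dependence is $e^{-i\omega t}$, with $\omega$ in the upper half-plane $\C_+$. Inner products are linear in the first argument. Let $\xi\in\R^2$ be dual to $(x_1,x_2)$. We write
\[
\kappa=\kappa(\xi,\omega)=\sqrt{|\xi|^2-\omega^2},\qquad\Re\kappa>0,
\]
both for this function and for the corresponding Fourier multiplier. Let $L^2_\Xi$ denote the space of $L^2(\R^2)$ functions, scalar or vector-valued, with Fourier transform supported in $\Xi$.

Outside the slab, a scalar wave solves $\Delta u+\omega^2u=0$. At distance $t$ from the face $j$ it has the form
\[
u=e^{\kappa t}f_j+e^{-\kappa t}(Sf)_j,
\]
where $f=(f_1,f_2)$ is the incident amplitude and $S$ is the scattering operator. On the faces, the trace of $u$ is $f+Sf$ and its outward derivative is $\kappa(f-Sf)$.

\begin{definition}\label{def:device}
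A \emph{passive device} is a family of linear maps $S(\omega)$, $\omega\in\C_+$, such that:
\begin{enumerate}
\item for every compact $\Xi$, $S$ is a holomorphic family of bounded operators from $L^2_\Xi$ to $H^{1/2}(\R^2;\C^2)$;
\item $S(-\bar\omega)\bar f=\overline{S(\omega)f}$;
\item $\Im\bigl(\bar\omega\langle\kappa(f-Sf),f+Sf\rangle\bigr)\le0$.
\end{enumerate}
It is \emph{reciprocal} if the bilinear form $\int\kappa f'\cdot Sf$ is symmetric.
\end{definition}

These conditions express causality, reality of the fields, and the absence of energy sources in the slab. Neither periodicity nor locality is assumed. By Green's formula, a reciprocal example is provided by the equation
\begin{equation}\label{composite}
-\nabla\cdot a\nabla u=(\omega^2\rho+i\omega\varsigma)u,
\end{equation}
with $a=\rho=1$, $\varsigma=0$ outside the slab. We call it a \emph{composite} if $a>0$, $\rho>0$ and $\varsigma\ge0$ do not depend on $\omega$, are periodic along the slab, and take finitely many values.

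Fix $D>0$ and $\gamma\in(0,1)$. For $K\ge2$ and $0<B\le1$ put
\[
\Xi_K=\bigl\{\xi:|\xi|\le K,\ \bigl||\xi|-1\bigr|\ge\gamma\bigr\},\qquad I_B=[1-B/2,1+B/2].
\]
The scattering operator between the planes at distance $D/2$ from the faces is
\[
\cS=e^{-\kappa D/2}Se^{-\kappa D/2}.
\]
A layer of zero thickness has the scattering operator $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{definition}\label{def:lens}
Let $0<\eta<1$. Suppose that for almost every $\omega\in I_B$ the limit $S(\omega+i0)f$ exists weakly in $L^2$ for all $f\in L^2_{\Xi_K}$. The device is a \emph{$(K,\eta,B)$-lens} if
\[
\|\cS_{21}f-f\|\le\eta\|f\|\qquad\text{for all scalar }f\in L^2_{\Xi_K}\text{ and almost every }\omega\in I_B.
\]
It is a \emph{$(K,\eta,B)$-complement} if $\|\cS f-\sigma f\|\le\eta\|f\|$ for all $\C^2$-valued $f\in L^2_{\Xi_K}$ and almost every $\omega\in I_B$.
\end{definition}

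For lenses, all our proofs apply without change to two unequal gaps whose sum is $D$.

A \emph{Maxwell medium} is a pair of holomorphic functions $\e,\mu:\C_+\to L^\infty(\R^3;\C^{3\times3})$ that are real on the imaginary axis, equal $I$ outside the slab, and satisfy
\[
\Im\bigl(\omega(\e-I)\bigr)\ge0,\qquad\Im\bigl(\omega(\mu-I)\bigr)\ge0.
\]
It is reciprocal if $\e$ and $\mu$ are symmetric. We fix $\mu_*\ge3$ and call the medium \emph{admissible} if
\begin{equation}\label{mustar}
|\mu(x,ip)|\le\mu_*,\qquad p\ge1.
\end{equation}
All structures made of non-magnetic constituents are admissible, and so is the Drude medium $\e=\mu=1-2/\omega^2$.

In vacuum the electromagnetic field is described by two scalar waves: the components of the magnetic field (TM) and of the electric field (TE) along $\tau(\xi)=i(-\xi_2,\xi_1,0)/|\xi|$. Definition \ref{def:lens} applies to Maxwell media, with each $f_j$ now consisting of the two polarisations.

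Let $B^{\rm can}_{\rm sc}(K,\eta)$ be the supremum of $B$ over all passive devices that are $(K,\eta,B)$-complements. Let $B^{\rm im}_{\rm sc}(K,\eta)$ be the supremum over all reciprocal passive $(K,\eta,B)$-lenses. Define $B^{\rm can}_{\rm em}$ and $B^{\rm im}_{\rm em}$ in the same way for admissible Maxwell media. The thickness $d$ is unrestricted. Throughout, we use the notation
\[
G=e^{KD},\qquad X=e^{(|\xi|-K)D},\qquad c=\frac1{1-\eta^2},\qquad r=\frac\eta{1-\eta^2},
\]
and the fact that $|1/\lambda-1|<\eta$ if and only if $|\lambda-c|<r$.

\section{Herglotz functions confined to a disc}\label{sec:herglotz}

If $h\ge0$ is superharmonic in $\C_+$, then
\begin{equation}\label{fatou}
\int_\R\liminf_{\delta\downarrow0}h(x+i\delta)\,dx\le\pi\liminf_{Y\to\infty}Yh(iY).
\end{equation}
To see this, bound $h(iY+i\delta)$ from below by the Poisson integral of $h(\cdot+i\delta)$, multiply by $\pi Y$, and let $Y\to\infty$ and then $\delta\to0$.

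The sharp constant for imaging comes from a special function on the domain
\[
\Omega=\{w\in\C:|w|>\eta\}\setminus L,\qquad L=(-\infty,-1]\cup[1,\infty).
\]
It is constructed in Appendix B.

\begin{lemma}\label{lem:Psi}
There exist $\Lambda=\Lambda(\eta)>0$ and a continuous superharmonic function $\Psi$ on $\C$, harmonic in $\Omega$, such that $\Psi(w)=O(|w-1|^{3/2})$ as $w\to1$, and $W:=\Psi+|\Im w|$ satisfies
\[
0\le W\le\Lambda,\qquad W=\Lambda\ \text{ for }|w|\le\eta,\qquad W=0\ \text{ on }L.
\]
\end{lemma}

\begin{lemma}\label{lem:weak}
Let $\Sigma$ be a finite non-negative $2\times2$ matrix measure on $\R$, and let $M(y)=\int(x-y)^{-1}d\Sigma(x)$. The boundary values of $M$ satisfy the following bounds on Lebesgue measure.

{\rm(a)} For every unit vector $e$,\ \ $|\{|\langle Me,e\rangle-1|<\eta\}|\le4r\langle\Sigma(\R)e,e\rangle$.

{\rm(b)} If $\Sigma$ is real,\ \ $|\{|M_{21}-1|<\eta\}|\le\dfrac{\pi}{2\Lambda(\eta)}\tr\Sigma(\R)$.

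{\rm(c)} If $\eta<1/2$,\ \ $|\{|M_{21}-1|<\eta\}|\le\dfrac{\pi}{\log(1/(2\eta))}\tr\Sigma(\R)$.
\end{lemma}

\begin{proof}
We have $M(iY)=i\Sigma(\R)/Y+o(1/Y)$.

(a) Let $m=\langle Me,e\rangle$ and
\[
h=\arg\frac{1-m/(1+\eta)}{1-m/(1-\eta)}.
\]
This is the angle subtended by $[1-\eta,1+\eta]$ at $m$, so $h\ge\pi/2$ where $|m-1|<\eta$. Since $Yh(iY)\to2r\langle\Sigma(\R)e,e\rangle$, the claim follows from \eqref{fatou}.

(b) The real measure $\nu=\Sigma_{21}$ has total variation $\|\nu\|\le\frac12\tr\Sigma(\R)$. Put $w(y)=1-M_{21}(y+i\delta)$. Then $\int_\R|\Im w|\le\pi\|\nu\|$. The function $\Psi\circ w$ is bounded and superharmonic, so
\begin{equation}\label{poisson}
\int_\R\frac{Y^2}{x^2+Y^2}\bigl(W(w(x))-|\Im w(x)|\bigr)dx\le\pi Y\Psi(w(iY))=O(Y^{-1/2}).
\end{equation}
Thus $\int_\R W\circ w\le\pi\|\nu\|$. Let $\delta\to0$ and apply Fatou's lemma.

(c) Let $\Theta=2(M_{21}-1)/\det(M-\sigma+iI)$. Then $i\Theta$ is an entry of the contraction $I-2i(M-\sigma+iI)^{-1}$, so $|\Theta|\le1$. Since $\|(M-\sigma+iI)^{-1}\|\le1$, we also have $|\Theta|\le2|M_{21}-1|$. Finally,
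\[
\Theta=1+\tfrac i2\tr M+\tfrac12(M_{12}-M_{21})+O(\|M\|^2),
\]
so that $Y|\Theta(iY)-1|\le\tr\Sigma(\R)+o(1)$. Apply \eqref{fatou} to $h=-\log|\Theta|$.
\end{proof}

We now describe the extremals. The Herglotz function
\[
\Phi_r(y)=\tfrac12\bigl(y+\sqrt{y^2-4r^2}\bigr),\qquad\Phi_r(y)\sim y\ \text{ at infinity},
\]
has modulus $r$ on $[-2r,2r]$. Hence $M^{\rm can}:=(c\sigma-\Phi_rI)^{-1}$ is the Cauchy transform of a real measure of mass $I$, and
\begin{equation}\label{Mcan}
\|M^{\rm can}(y)-\sigma\|=\eta,\qquad|y|<2r.
\end{equation}

For (b), let $\mathbf K,\mathbf K'$ be the complete elliptic integrals of modulus $\eta^2$, and put
\[
R(y)=\operatorname{dc}\Bigl(\frac{\mathbf K'}{2\pi}\log\frac{y-1}{y+1}\Bigr),\qquad y\in\C_+,
\]
where $\operatorname{dc}u=1/\operatorname{sn}(u+\mathbf K)$ is the Jacobi function of the same modulus. The function $\operatorname{sn}$ maps $(-\mathbf K,\mathbf K)\times(0,\mathbf K'/2)$ conformally onto the upper half-disc of radius $1/\eta$, with the base going to $[-1,1]$. By reflection, $R$ maps $\C_+$ into $\Omega$. Moreover, $|R|=\eta$ on $(-1,1)$, $R$ takes values in $L\cup\{\infty\}$ on $\R\setminus[-1,1]$, and $R=1+O(y^{-2})$ at infinity.

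For $w=R(\cdot+i\delta)$ the function $\Psi\circ w$ is harmonic, so \eqref{poisson} is an equality. By dominated convergence,
\[
\int_\R|\Im R(x+i\delta)|\,dx=\int_\R W(R(x+i\delta))\,dx\longrightarrow2\Lambda,\qquad\delta\to0.
\]
Therefore $1-R$ is the Cauchy transform of a real measure with integral zero and total variation $2\Lambda/\pi$.

This measure has density $-\pi^{-1}\Im R$ on $(-1,1)$. It has no atoms at $\pm1$, since $R$ is bounded along the vertical rays from these points. Its other atoms come from the poles $u=(2n+1)\mathbf K$ of $\operatorname{dc}$, which have residues $\pm1$. Since $y=-\coth(\pi u/\mathbf K')$, we obtain
\begin{equation}\label{Lambda}
\Lambda(\eta)=\frac{\pi^2}{\mathbf K'}\sum_{n=0}^\infty\sinh^{-2}\frac{(2n+1)\pi\mathbf K}{\mathbf K'}+\frac12\int_{-1}^1|\Im R(y)|\,dy.
\end{equation}
In particular, $\Lambda$ is continuous. As $\eta\to0$ we have $\mathbf K=\pi/2+O(\eta^4)$ and $\mathbf K'=2\log(2/\eta)+o(1)$. Comparison with the integral of $\sinh^{-2}x-x^{-2}$ gives $\sum_n\sinh^{-2}((2n+1)s)=\pi^2/(8s^2)-1/(2s)+o(1/s)$ as $s\to0$. Hence $\Lambda(\eta)=\log(2/\eta)-1+o(1)$.

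After rescaling, $1-R(2\Lambda y/\pi)$ is the Cauchy transform of a real measure $\nu$ with $\|\nu\|=1$ and $\nu(\R)=0$. Let $M^{\rm im}$ be the Cauchy transform of $|\nu|I+\nu\sigma$, a real non-negative measure of mass $I$. Then
\begin{equation}\label{Mim}
|M^{\rm im}_{21}(y)-1|=\eta\quad\text{for }|y|<\frac\pi{2\Lambda},\qquad\quad M^{\rm im}_{21}\ne0\quad\text{in }\C_+.
\end{equation}

\section{The $M$-matrix of a passive device and the universal bounds}\label{sec:upper}

For a passive device put $\mathcal G=(I+S)(2\kappa)^{-1}$. Then $u=\mathcal G\phi$ is the trace of the field generated by a source $\phi$ on the faces. Condition (3) of Definition \ref{def:device} reads
\begin{equation}\label{flux}
\Im\bigl(\bar\omega\langle\phi,u\rangle\bigr)\le\Im\bigl(\bar\omega\langle\kappa u,u\rangle\bigr).
\end{equation}
The right-hand side is non-positive, because $2\kappa\Re\kappa=|\kappa|^2+|\xi|^2-\omega^2$. For $\omega=ip$, \eqref{flux} gives $\Re\langle\phi,u\rangle\ge\langle\kappa u,u\rangle$, and so $\|\kappa^{1/2}u\|\le\|\kappa^{-1/2}\phi\|$.

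Choose a real function $\varphi$ of norm one with Fourier transform supported in the annulus $K_1\le|\xi|\le K$, where $K_1>\max(1+\gamma,3/2)$. Define the matrix
\[
g_{jk}(\omega)=\langle\mathcal G(\omega)\varphi e_k,\varphi e_j\rangle,\qquad j,k=1,2.
\]
We have shown that $\omega g(\omega)$ is Herglotz and that $\|g(ip)\|\le1/K_1$. In the variable $w=-1/\omega$, therefore,
\begin{equation}\label{repr}
N(w):=\omega g(\omega)=\int_\R\frac{d\Sigma_0(s)}{s-w},\qquad\Sigma_0\ge0,\quad\Sigma_0(\R)\le K_1^{-1}I.
\end{equation}
By reality, $N(-\bar w)=-\overline{N(w)}$ entrywise. Hence $\langle\Sigma_0e,e\rangle$ is an even measure for each real vector $e$. If the device is reciprocal, then $\Sigma_0$ is real.

For almost every $\omega\in I_B$, the weak limits in Definition \ref{def:lens} and the uniform boundedness principle give
\begin{equation}\label{gS}
g_{jk}=\delta_{jk}\langle(2\kappa)^{-1}\varphi,\varphi\rangle+\bigl\langle\cS_{jk}\,e^{\kappa D/2}(2\kappa)^{-1}\varphi,\ e^{\kappa D/2}\varphi\bigr\rangle.
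\end{equation}

Maxwell media are brought into this scheme by the next lemma, proved in Appendix A.

\begin{lemma}\label{lem:maxwell}
The TM--TM block of the scattering operator of a Maxwell medium is a passive device. It is reciprocal if the medium is. If the medium is admissible, then for every unit vector $e$ with non-negative entries
\begin{equation}\label{lower}
\Re\langle g(ip)e,e\rangle\ge\tfrac12(K^2+p^2\mu_*^2)^{-1/2},\qquad p\ge1.
\end{equation}
\end{lemma}

If the medium is a lens or a complement, then so is this block.

\subsection{An explicit bound}

Consider a $(K,\eta,B)$-lens. Put $\omega_\pm=1\pm B/2$ and
\[
A=(1-\eta)\exp\Bigl(D\sqrt{K^2-\omega_+^2}\Bigr).
\]
As $K_1\uparrow K$, the multiplier $\kappa$ becomes constant on the annulus. So \eqref{gS} gives $\|N\|\ge(1-o(1))\,\omega_-A/(2K)$, uniformly on the band.

For $\lambda>0$ we have $(I-i\lambda N)^*(I-i\lambda N)\ge I+\lambda^2N^*N$. Hence $h=\log|\det(I-i\lambda N)|$ is harmonic, and $h\ge\frac12\log(1+\lambda^2\|N\|^2)$. It is symmetric under $w\mapsto-\bar w$, and $Yh(iY)\to\lambda\tr\Sigma_0(\R)\le2\lambda/K_1$. Take $\lambda=4K/(\omega_-A)$, apply \eqref{fatou}, and let $K_1\uparrow K$. We obtain
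\[
\Bigl(\frac1{\omega_-}-\frac1{\omega_+}\Bigr)\log5\le\frac{8\pi}{\omega_-A}.
\]
Since $8\pi/\log5<16$, this proves the following.

\begin{theorem}\label{thm:explicit}
Every $(K,\eta,B)$-lens, whether a passive device or a Maxwell medium (admissible or not), satisfies \eqref{intro1}.
\end{theorem}

\begin{remark}
Suppose that the image is only required to satisfy $\|\cS_{21}f-bf\|\le\eta|b|\|f\|$ for some factor $b=b(\omega)\in\C$ with $|b|\ge b_0$. The same proof gives \eqref{intro1} with the right-hand side divided by $b_0$. In particular, allowing a delay of the image does not remove the exponential restriction.
\end{remark}

\subsection{Asymptotic bounds}

Suppose that lenses or complements with $B=\beta/G$ exist along a sequence $K\to\infty$. Take $K_1=K-1/K$. In the variable $y=G(w+1)$ the band becomes a bounded interval of length at least $\beta$.

Let $\Sigma$ be the image of $2K\Sigma_0|_{(-\infty,-1/2]}$ under $s\mapsto G(s+1)$, and let $M$ be its Cauchy transform. On the band, $M=2KG^{-1}N+O(G^{-1})$, and $\kappa=K+O(1/K)$ on the annulus. By \eqref{gS}, uniformly on the band,
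\[
M_{21}=\langle\cS_{21}\varphi,\varphi\rangle+o(1)
\]
for a lens. For a complement the same holds for all entries. Thus $|M_{21}-1|\le\eta+o(1)$ for a lens, and $|\langle Me,e\rangle-1|\le\eta+o(1)$ for a complement, with $e=(1,1)/\sqrt2$.

It remains to bound the mass. Let $e$ be any unit vector with non-negative entries. Since $\langle\Sigma_0e,e\rangle$ is even, \eqref{repr} gives $\langle\Sigma(\R)e,e\rangle\le1+o(1)$. For an admissible Maxwell medium we also use
\[
\Re\langle g(ip)e,e\rangle=\int\frac{d\langle\Sigma_0e,e\rangle}{1+p^2s^2}.
\]
Subtracting \eqref{lower} from the bound on the total mass, we get
\[
\int\frac{p^2s^2}{1+p^2s^2}\,d\langle\Sigma_0e,e\rangle\le\frac1{K_1}-\frac1{2\sqrt{K^2+p^2\mu_*^2}}.
\]
With $p=\sqrt K$, this yields $\langle\Sigma(\R)e,e\rangle\le\frac12+o(1)$. Lemma \ref{lem:weak} and the continuity of $\Lambda$ now give the next statement.

\begin{theorem}\label{thm:upper}
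Let $\vartheta=1$ for passive devices and $\vartheta=1/2$ for admissible Maxwell media. Then
\[
\limsup_{K\to\infty}e^{KD}B^{\rm can}(K,\eta)\le\frac{4\vartheta\eta}{1-\eta^2},\qquad\limsup_{K\to\infty}e^{KD}B^{\rm im}(K,\eta)\le\frac{\vartheta\pi}{\Lambda(\eta)}.
\]
If non-reciprocal lenses are allowed and $\eta<1/2$, the second bound holds with $2\vartheta\pi/\log(1/(2\eta))$ on the right.
\end{theorem}

\section{The homogeneous slab: an optimal complementary medium}\label{sec:slab}

In a layered isotropic medium with $\mu=\e(x_3,\omega)$, the polarisations decouple. Both satisfy
\begin{equation}\label{ode}
(u'/\e)'=(|\xi|^2/\e-\omega^2\e)u,
\end{equation}
with $u$ and $u'/\e$ continuous. Thus $S$ is a $2\times2$ matrix multiplier.

Fix $0<r'<r$ and put $\delta=r'/G$. We use a material law of the type considered in \cite{LSS}, for which $|\e+1|$ is nearly constant on the band, and a thickness slightly less than $D$:
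\begin{equation}\label{slab}
\e=\mu=1-\frac2{1+\Phi_\delta(\omega^2-1-\delta^2)},\qquad d=D-\frac{\log c}K.
\end{equation}
The function $-1/(1+\Phi_\delta(z-1-\delta^2))$ is Herglotz in $z$, is analytic and positive for $z<0$, and behaves as $-1/z$ at infinity. Hence $\e=1+2\int(s-\omega^2)^{-1}dm(s)$ for a probability measure $m$ on $[0,\infty)$, and the medium is admissible. On the band $|\omega-1|\le\delta$ we have
\[
\e=-1+2F/G,\qquad|F|=r'+o(1).
\]
Here and below, error terms are uniform over $\Xi_K$ and the band as $K\to\infty$.

Let $\kappa'$ be the square root of $|\xi|^2-\omega^2\e^2$ that is close to $\kappa$. Solving \eqref{ode} for even and odd fields, we find that the eigenvalues of $S$ on the vectors $(1,\pm1)$ are
\[
s_\pm=\frac{1\pm\varrho e^{-\kappa'd}}{\varrho\pm e^{-\kappa'd}},\qquad\varrho=\frac{\e\kappa+\kappa'}{\e\kappa-\kappa'}.
\]
On $\Xi_K$ the modulus of $\kappa$ is bounded below. We have $\kappa'=\kappa+O(G^{-1}|\kappa|^{-1})$, and so $G\varrho=-F+O(|\kappa|^{-2})$. It follows that
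\begin{equation}\label{slabasym}
\pm e^{\kappa D}/s_\pm=c^{|\xi|/K}\mp XF+o(1).
\end{equation}
If $|\xi|\ge K-\sqrt K$, the right-hand side is within $r'+o(1)$ of $c$. Otherwise $X=o(1)$, and it is within $c-1+o(1)=\eta r+o(1)$ of $c$. In both cases $|e^{-\kappa D}s_\pm\mp1|<\eta$ for large $K$. The slab is therefore a $(K,\eta,2r'/G)$-complement. Together with Theorem \ref{thm:upper}, this gives the following result.

\begin{theorem}\label{thm:slab}
For every $\eta\in(0,1)$,
\[
\lim_{K\to\infty}e^{KD}B^{\rm can}_{\rm em}(K,\eta)=\frac{2\eta}{1-\eta^2}.
\]
The limit is the same if only the homogeneous isotropic slabs \eqref{slab} are allowed.
\end{theorem}

\begin{remark}
With $d=D$ and $r'<1$, the same calculation gives $\cS_{21}=(1-X^2F^2)^{-1}+o(1)$, where $|F|=BG/2+o(1)$. For small $\eta$, this slab is thus a lens only on a band of width about $2\sqrt\eta/G$.
\end{remark}

\section{Factorisation of the $M$-matrix and the optimal layered lens}\label{sec:stack}

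Fix $\beta<\pi/\Lambda(\eta)$ and put $\cI=[-\beta/2,\beta/2]$. In this section $\omega=1+y/(2G)$, $y\in\cI$. We first compute the transfer matrices of a class of stacks, and then show that they can reproduce $M^{\rm im}$.

\subsection{Transfer matrices}

Call $f(y)$ \emph{elementary} if it is a real constant or has the form $b/(x-y-i\Gamma)$ with $b,\Gamma>0$, $x\in\R$. For elementary $f$ and $0<\alpha\le1$, and for large $K$, there is an admissible law with
\begin{equation}\label{positive}
\e=\mu=1+2G^{-\alpha}(f(y)+o(1))
\end{equation}
on the band. Indeed, for $G^\alpha(\e-1)/2$ we take $f$ if $f$ is a non-negative constant, $f/\omega^2$ if it is a negative constant, and otherwise
\[
\frac{b/G}{(1+x/(2G))^2-\omega^2-i\Gamma\omega/G}.
\]
Layers of the form \eqref{positive} will be called positive. Negative layers are made of the Drude material $\e=\mu=1-2/\omega^2=-1+2y/G+O(G^{-2})$.

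In a stack of such layers write $\e=\e_0+\e_1$, where $\e_0=\pm1$. Let $s(x_3)$ be the primitive of $\e_0$ that vanishes at the object plane. Define the amplitudes $A=(A_1,A_2)$ by
\[
u=A_1e^{\kappa s}+A_2e^{-\kappa s},\qquad u'/\e=\kappa(A_1e^{\kappa s}-A_2e^{-\kappa s}).
\]
Equation \eqref{ode} becomes
\begin{equation}\label{system}
A'=\begin{pmatrix}O(K|\e_1|)&-\Delta e^{-2\kappa s}\\ \Delta e^{2\kappa s}&O(K|\e_1|)\end{pmatrix}A,\qquad\Delta=\frac{|\xi|^2}\kappa\,\e_1\bigl(1+O(|\e_1|)\bigr).
\end{equation}

Consider a positive layer \eqref{positive} followed by a negative layer, each of thickness $\alpha D/2$. Across this pair, $s$ rises from $0$ to $\alpha D/2$ and returns to $0$. The lower left entry in \eqref{system} has bounded $L^1$ norm, and its integral is
\[
X^\alpha\bigl(f(y)+G^{\alpha-1}y\bigr)+o(1).
\]
The other entries have $L^1$ norm $o(1)$. Put
\[
\sL(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad\sU(f)=\begin{pmatrix}1&-f\\0&1\end{pmatrix}.
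\]
By Gronwall's inequality, the transfer matrix of the pair is $\sL(X^\alpha f)+o(1)$ if $\alpha<1$. It is $\sL(Xy)+o(1)$ if $\alpha=1$ and $f=0$. Reversing the order of the two layers replaces $\sL$ by $\sU$.

We begin and end the stack with pairs having $\alpha=1$, $f=0$, whose positive layers are the two vacuum gaps. The transfer matrix from the object plane to the image plane is then
\begin{equation}\label{transfer}
\cT=\sU(Xy)\,\mathcal Q(X,y)\,\sL(Xy)+o(1).
\end{equation}
Here $\mathcal Q$ may be any fixed finite product of matrices $\sL(X^\alpha f(y))$ and $\sU(X^\alpha f(y))$, with $0<\alpha<1$ and $f$ elementary. Since $\det\cT=1$, we have $\cS_{21}=1/\cT_{11}$. Our task is to keep $\cT_{11}$ in the disc $\mathbb D=\{|\lambda-c|<r\}$.

Let $\mathcal C$ be the closure of the set of products $\mathcal Q$, in the uniform norm on $[0,1]\times\cI$. It is closed under multiplication. Let $\mathcal F$ be the closed convex cone in $C(\cI)$ generated by the elementary functions. By the Herglotz representation, $\mathcal F$ contains $f(\theta y+i\delta)$ for every Herglotz function $f$ and all $\theta\ge0$, $\delta>0$.

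\begin{lemma}\label{lem:closure}
The set $\mathcal C$ contains every continuous $V:[0,1]\to SL_2(\R)$ with $V(0)=I$. It also contains $\sL(f(X,y))$ whenever $X\mapsto f(X,\cdot)$ is a continuous map into $\mathcal F$ that vanishes near $X=0$.
\end{lemma}

\begin{proof}
The powers $X^\alpha$, $0<\alpha<1$, span a dense subspace of the continuous functions vanishing at $0$, by uniqueness of the Mellin transform. Hence $\sL(b(X))$ and $\sU(b(X))$ belong to $\mathcal C$ for all real continuous $b$ with $b(0)=0$.

A matrix in $SL_2(\R)$ with upper left entry $\lambda>0$ has the form $\sL(b_1)\sU(b_2)\sL(b_3)\sU(b_4)$, where $b_2=|1-\lambda|^{1/2}$ and $b_3=b_2\operatorname{sign}(1-\lambda)$. The $b_j$ depend continuously on the matrix and vanish at $I$. Any $V$ as in the statement is a finite product of maps $V(t_jX)V(t_{j-1}X)^{-1}$ close to $I$. This proves the first claim.

For the second, a partition of unity reduces the problem to $\sL(\chi(X)f(y))$, where $f$ is elementary and $\chi\ge0$ vanishes near $0$. Conjugating $\sL(tX^{1/2}f)$ by $\diag(1/\lambda,\lambda)$, with $\lambda^2=1+\chi/(tX^{1/2})$, gives $\sL((\chi+tX^{1/2})f)$. Let $t\to0$.
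\end{proof}

\subsection{Factorisation of the extremal}

Choose $\eta'<\eta$ with $\beta<\pi/\Lambda(\eta')$, and let $M=M^{\rm im}$ be the extremal for $\eta'$. By \eqref{Mim}, the matrix
\[
\cT_*=\frac1{M_{21}}\begin{pmatrix}1&-M_{11}\\M_{22}&-\det M\end{pmatrix}
\]
is holomorphic in $\C_+$ and has determinant one. We can fix $\delta>0$ so that the upper left entry of $\cT_*(y+i\delta)$ lies in $\mathbb D$ for all $y\in\cI$.

Consider the Hermitian form $\mathfrak j(A)=\Im(A_2\bar A_1)$. The matrices $\sL(f)$ and $\sU(f)$ increase it by $|A_1|^2\Im f$ and $|A_2|^2\Im f$, respectively. For $v\in\C^2$, the matrix $\cT_*$ sends $((Mv)_1,v_1)$ to $(v_2,(Mv)_2)$. It therefore increases $\mathfrak j$ by
\[
\Im\langle Mv,v\rangle\ge|Mv|^2\Im y.
\]
The inequality holds because $M$, having mass $I$, is a compression of the resolvent of a self-adjoint operator. Consequently $\cT_0:=\sU(y)^{-1}\cT_*\sL(y)^{-1}$ does not decrease $\mathfrak j$.

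Let $\mathcal J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We use Potapov's representation by a multiplicative integral \cite{Potapov}, in the following form. \emph{A holomorphic, everywhere invertible $2\times2$ matrix function on $\C_+$ that does not decrease $\mathfrak j$ is a locally uniform limit of finite products, whose factors are constant matrices preserving $\mathfrak j$ and matrices $\exp(f(y)\mathcal JH)$, where $H\ge0$ is constant and $f$ is a scalar Herglotz function.}

For $\cT_0$ the constant matrices can be chosen real. Indeed, a matrix preserving $\mathfrak j$ is a scalar multiple of an element of $SL_2(\R)$. Replacing $H$ by its entrywise real part changes $\mathcal JH$ by a multiple of $I$. Since $\det\cT_0=1$, the product of the resulting scalar factors tends to $\pm1$ along a subsequence, and can be discarded.

By the Lie product formula we may further assume that each $H$ has rank one. After rescaling $f$, the factor $\exp(f\mathcal JH)$ is then conjugate to $\sL(f)$ by an element of $SL_2(\R)$. The same is true of $\sU(f)$.

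It follows that $\sU(i\delta)\cT_0(y+i\delta)\sL(i\delta)$ can be approximated uniformly on $\cI$ by $\mathcal P(1,y)$, where
\[
\mathcal P(\chi,y)=V_n\sL(\chi f_n(y))\cdots V_1\sL(\chi f_1(y)),\qquad V_j\in SL_2(\R),\quad f_1\equiv i\delta,
\]
and $f_j(\theta\,\cdot)\in\mathcal F$ for $0\le\theta\le1$. We fix an approximation close enough that
\begin{equation}\label{top}
\bigl(\sU(y)\mathcal P(1,y)\sL(y)\bigr)_{11}\in\mathbb D,\qquad y\in\cI.
\end{equation}

\subsection{Lower spatial frequencies}

Inclusion \eqref{top} deals with $X=1$. Since elements of $\mathcal C$ equal $I$ at $X=0$, we must also join $\mathcal P(1,0)$ to $I$ while keeping the upper left entry in $\mathbb D$.

Let $z(\chi)$ be the first column of $\mathcal P(\chi,0)$. It is a polynomial in $\chi$, real at $\chi=0$. Since $f_1\equiv i\delta$,
\[
\det(\Re z,\Im z)=\mathfrak j(z)\ge\chi\delta.
\]
Thus $\Re z(\chi)$ and $\chi^{-1}\Im z(\chi)$ form a basis of $\R^2$ that is continuous on $[0,1]$. Hence there is a unique continuous real row $a(\chi)$ with
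\[
a(\chi)z(\chi)=\Re z_1(1)+i\chi\Im z_1(1).
\]
The right-hand side lies in $\mathbb D$, so $a(\chi)\ne0$. Also $a(1)=(1,0)$. Complete $a(\chi)$ to a continuous matrix $V(\chi)\in SL_2(\R)$ with $V(1)=I$.

The path $V(\chi)\mathcal P(\chi,0)$ joins $\mathcal P(1,0)$ to a real matrix $\sL(b_1)\diag(\lambda,1/\lambda)\sU(b_2)$ with $\lambda\in\mathbb D$. We continue it to $I$ by moving $(b_1,\lambda,b_2)$ linearly to $(0,1,0)$. Along the whole path the upper left entry stays in $\mathbb D$.

For small $X_0>0$ set $\mathcal Q(X,y)=\mathcal P(1,(X-X_0)y)$ when $X\ge X_0$. On $[0,X_0]$ let $\mathcal Q$ run through the above path, with the real portion placed on $[0,X_0/2]$. Then $\mathcal Q\in\mathcal C$ by Lemma \ref{lem:closure}. Indeed, on $[0,X_0/2]$ we can take $\chi=0$, deform each $V_j$ to $I$, and choose $V$ to give the required product.

The matrix $\sU(Xy)\mathcal Q\sL(Xy)$ differs by $O(X_0)$ either from a matrix in \eqref{top} or from a matrix on the path. For small $X_0$, its upper left entry therefore lies in a compact subset of $\mathbb D$. Approximating $\mathcal Q$ by a finite product and using \eqref{transfer}, we obtain a $(K,\eta,\beta/(2G))$-lens for all large $K$. In view of Theorem \ref{thm:upper}, we have proved the following.

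\begin{theorem}\label{thm:stack}
For every $\eta\in(0,1)$,
\[
\lim_{K\to\infty}e^{KD}B^{\rm im}_{\rm em}(K,\eta)=\frac\pi{2\Lambda(\eta)}.
\]
Every smaller constant is achieved, for all large $K$, by a finite stack of homogeneous isotropic layers with $\e=\mu$ of constant, Drude or Lorentz type. The number and thicknesses of the layers do not depend on $K$.
\end{theorem}

\section{Optimal lenses from critical-contrast composites}\label{sec:composite}

We now return to scalar waves and produce the required dispersion from the microstructure. In this section $\omega=1+y/G$, with $y$ in a fixed interval $\cI=[-\beta/2,\beta/2]$.

\subsection{Periodic graphs}

A \emph{network} is an $h\mathbb Z^2$-periodic graph with finitely many types of vertices and edges. A vertex of type $j$ has mass $h^2m_j\ge0$ and damping $h^2\varsigma_j\ge0$. An edge of type $k$ has stiffness $h^2c_k>0$. It joins vertices of distinct types $i(k)$, $j(k)$ whose positions differ by $\ell_k\in\mathbb Q^2$. The period $h$ is any small number for which all $\ell_k$ lie in $h\mathbb Z^2$.

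Under the Gelfand transform, the network is described by the matrix $\mathcal A(\xi,\omega)$ of the form
\[
\sum_kc_k\bigl|v_{i(k)}-e^{i\xi\cdot\ell_k}v_{j(k)}\bigr|^2-\sum_j(\omega^2m_j+i\omega\varsigma_j)|v_j|^2.
\]
It does not depend on $h$. The edges are thus soft enough for the internal resonances to stay fixed as $h\to0$, which is the critical scaling of \cite{Zhikov,CEK}.

We call the first $n\ge2$ types visible, and require the block of $\mathcal A$ corresponding to the other types to be invertible. Its Schur complement is the $n\times n$ \emph{admittance} $Y(\xi,\omega)$. Types $1$ and $2$ will be attached to the two faces, and $P$ denotes the projection onto these coordinates.

Let $\mathcal W$ be the space of functions $\int\cos(\xi\cdot\ell)\,d\lambda(\ell)$, where $\lambda$ is a finite real even measure, with the norm $\|\lambda\|$. This norm is invariant under dilations. For real even $F$, the Cauchy--Schwarz inequality gives
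\begin{equation}\label{carlson}
\|F\|_{\mathcal W}\le C\|F\|_{L^2}^{1/2}\|\Delta F\|_{L^2}^{1/2}.
\end{equation}
By dyadic decomposition, $\mathcal W$ contains all real smooth radial symbols of order $-1$. It also contains $|\xi|\chi(\xi)$ for real radial $\chi\in C_0^\infty$. The next two lemmas are proved in Appendices C and D.

\begin{lemma}\label{lem:network}
Let $H_0,H_1$ be symmetric $n\times n$ matrices with entries in $\mathcal W$, and let $\theta>0$. For all large $K$ there is a network such that, for $|\xi|\le K$ and $y\in\cI$,
\[
Y=H_0-iH_1^2-|\xi|P-\frac{2K}G(yI+\mathcal R).
\]
Here $\mathcal R$ is bounded uniformly in $K$, and $\|\mathcal R\|\le\theta$ for $|\xi|\ge K-\sqrt K$.
\end{lemma}

\begin{lemma}\label{lem:pde}
Let $B<\gamma$, and let a network have an admittance for which $\kappa P+Y$ is invertible on $\Xi_K\times I_B$. Define the $2\times2$ multiplier
\[
S^\infty=2\kappa P(\kappa P+Y)^{-1}P-P.
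\]
For all $d,\theta>0$ there is a composite of thickness $d$ whose scattering operator has boundary values on $I_B$ and satisfies $\|Sf-S^\infty f\|\le\theta\|f\|$ there, for all $f\in L^2_{\Xi_K}$.
\end{lemma}

\subsection{Realisation of the extremals}

For cancellation take $\beta<4r$ and $M=M^{\rm can}$. For imaging take $\beta<\pi/\Lambda(\eta)$ and $M=M^{\rm im}$. In either case we use the extremal for a tolerance slightly smaller than $\eta$. By \eqref{Mcan} and \eqref{Mim}, there is $\delta>0$ such that, respectively,
\begin{equation}\label{strict}
\|M(y+i\delta)-\sigma\|<\eta\qquad\text{or}\qquad|M_{21}(y+i\delta)-1|<\eta,\qquad y\in\cI.
\end{equation}
This remains true when the measure of $M$ is replaced by a suitable real, finitely supported measure of mass $I$. After this replacement
\[
M(y+i\delta)=P(J-y)^{-1}P,\qquad J=J_0-i\delta I,
\]
where $J_0$ is a real symmetric matrix of some size $n$, namely the matrix of multiplication by $x$ in $L^2$ of the measure.

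Put $\kappa_0=\kappa(\xi,1)$ and $q=e^{-\kappa_0D}$, and let $\theta>0$ be small. Define a complex symmetric matrix $H(\xi)$, independent of $K$, by
\[
H+(\kappa_0-|\xi|)P=\begin{cases}2\kappa_0q\,J(I+qJ)^{-1},&|\xi|\ge1+\gamma,\\[0.3em]
2\kappa_0\bigl(I+(1-\theta)q^{-1}\sigma\bigr)^{-1}\oplus(-iI),&|\xi|\le1-\gamma.\end{cases}
\]
In the first region
\[
-\Im H=2\kappa_0q\delta\bigl((I+qJ_0)^2+q^2\delta^2\bigr)^{-1}>0.
\]
In the second, $|q|=1$ and $i\kappa_0>0$, so again $-\Im H>0$. Extend $H_0=\Re H$ and $H_1=(-\Im H)^{1/2}$ smoothly and radially across the remaining annulus. Their entries lie in $\mathcal W$. Take the network of Lemma \ref{lem:network}.

For $|\xi|\le1-\gamma$, the definition of $H$ gives $e^{-\kappa D}S^\infty=(1-\theta)\sigma+o(1)$. For $1+\gamma\le|\xi|\le K$ we have $K/(\kappa_0qG)=X+o(1)$ and $\kappa-\kappa_0=O(G^{-1}\kappa_0^{-1})$. Hence
\[
\kappa P+Y=2\kappa_0q\bigl[J(I+qJ)^{-1}-X(yI+\mathcal R)+o(1)\bigr].
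\]
If $|\xi|\le K-\sqrt K$, then $X=o(1)$, and
\[
e^{-\kappa D}S^\infty=P(J^{-1}+q)P-qP+o(1)=M(i\delta)+o(1).
\]
If $|\xi|\ge K-\sqrt K$, then $q=o(1)$. Since $\|(J-Xy)^{-1}\|\le1/\delta$,
\[
e^{-\kappa D}S^\infty=M(Xy+i\delta)+O(\theta/\delta^2)+o(1).
\]
In all three cases $\kappa P+Y$ is invertible, provided that $\theta$ is small and $K$ is large. By \eqref{strict} and Lemma \ref{lem:pde}, there is then a composite that is, respectively, a $(K,\eta,\beta/G)$-complement or a $(K,\eta,\beta/G)$-lens. Combining this with Theorem \ref{thm:upper} completes the table \eqref{table}.

\begin{theorem}\label{thm:composite}
For every $\eta\in(0,1)$,
\[
\lim_{K\to\infty}e^{KD}B^{\rm can}_{\rm sc}(K,\eta)=\frac{4\eta}{1-\eta^2},\qquad\lim_{K\to\infty}e^{KD}B^{\rm im}_{\rm sc}(K,\eta)=\frac\pi{\Lambda(\eta)}.
\]
Both limits are the same if only composites \eqref{composite} of any one fixed thickness are allowed.
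\end{theorem}

\appendix

\section{Reduction of the Maxwell system: proof of Lemma \ref{lem:maxwell}}

For $V\in H(\curl;\R^3)$, let $V_\tau$ be its component along $\tau(\xi)$. Up to unimodular factors, $|\xi|\widehat V_\tau$ and $\partial_3\widehat V_\tau$ are the components of $\widehat{\curl V}$ orthogonal to $\tau$. Thus $V_\tau\in H^1(\R^3)$, and it has $H^{1/2}$ traces on the faces. Given $\phi=(\phi_1,\phi_2)$, let the magnetic field $\mathbf H$ solve
\begin{equation}\label{weakM}
\int_{\R^3}\bigl(\e^{-1}\curl\mathbf H\cdot\curl\bar V-\omega^2\mu\mathbf H\cdot\bar V\bigr)=\langle\phi,V_\tau|_{\rm faces}\rangle\qquad\text{for all }V.
\end{equation}
After multiplication by $\bar\omega$, the form has a negative definite imaginary part. So $\mathbf H$ exists, is unique, and is holomorphic in $\omega$.

Let $u$ be the trace of $\mathbf H_\tau$, and put $f=(2\kappa)^{-1}\phi$. Adding the TM wave $(e^{\kappa t}-e^{-\kappa t})f_j$ outside each face removes the source and produces the scattering solution with incident amplitude $f$. Hence $u=\mathcal G\phi$ for the TM--TM block. Reality and reciprocity follow from \eqref{weakM}, since the multiplier $\tau$ maps real functions to real fields.

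Take $V=\mathbf H$ in \eqref{weakM}. Outside the slab the two polarisations are orthogonal, as are their curls. The TM part contributes $\langle\kappa u,u\rangle$. The contributions of the TE part and of the slab have non-positive imaginary parts after multiplication by $\bar\omega$. This is \eqref{flux}.

Now let $\omega=ip$. The symmetric parts of $\e$ and $\mu$ are at least $I$, so
\[
\Re\langle\phi,u\rangle\ge\|\e^{-1}\curl\mathbf H\|^2+p^2\|\mathbf H\|^2.
\]
Together with \eqref{weakM} and \eqref{mustar}, this gives
\[
|\langle\phi,V_\tau|_{\rm faces}\rangle|^2\le\Re\langle\phi,u\rangle\,\bigl(\|\curl V\|^2+p^2\mu_*^2\|V\|^2\bigr).
\]
Let $\phi=\varphi e$, and take $V=\tau\psi$, where $(-\Delta+p^2\mu_*^2)\psi$ equals the source $\phi$ on the faces. With $\kappa_*=(|\xi|^2+p^2\mu_*^2)^{1/2}$ and the unitary Fourier transform, we get
\[
\Re\langle\phi,u\rangle\ge\langle\phi,\psi|_{\rm faces}\rangle=\int|\widehat\varphi|^2\,\frac{1+\langle\sigma e,e\rangle\exp(-\kappa_*d)}{2\kappa_*}\,d\xi.
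\]
This implies \eqref{lower}.

\section{Proof of Lemma \ref{lem:Psi}}

Write $w=w_1+iw_2$. Let $H$ be the bounded harmonic function in $\Omega$ equal to $1$ on the circle $|w|=\eta$ and to $0$ on $L$. It tends to zero at infinity. Let $Q$ be harmonic in $\Omega$, with $Q=|w_2|$ on $\partial\Omega$ and $Q-|w_2|\to0$ at infinity. It is obtained by adding a bounded harmonic function to $\Re\sqrt{1-w^2}$. Since $|w_2|$ is subharmonic, $Q\ge|w_2|$. Both $H$ and $Q$ are positive in $\Omega$ and even in $w_1$ and $w_2$.

Near $w=1$, use the variable $s=\sqrt{1-w}$, $\Re s>0$. Both functions vanish on $\Re s=0$ and are invariant under $s\mapsto\bar s$. By reflection,
\[
H=h_1\Re s+O(|s|^3),\qquad Q=q_1\Re s+O(|s|^3),
\]
where $h_1,q_1>0$ by Hopf's lemma. Define
\[
\Lambda=q_1/h_1,\qquad\Psi=\Lambda H-Q\ \text{ on }\overline\Omega,\qquad\Psi=\Lambda-|w_2|\ \text{ for }|w|\le\eta.
\]
Then $\Psi$ is continuous. Near $\pm1$ we have $\Psi=O(|w\mp1|^{3/2})$ and $\nabla\Psi\to0$. In $\Omega$ we have $W\le\Lambda H\le\Lambda$. It remains to show that $W\ge0$ and that $\Psi$ is superharmonic. We apply the maximum principle to the first derivatives, using three observations.

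First, $W$ attains its maximum on the circle. There, except at $\pm\eta$, its exterior gradient is a non-positive multiple of $w$.

Second, the odd extension of $W|_{\C_+}$ across $L$ is harmonic for $|w|>1$ and vanishes at infinity. Hence $\nabla W\to0$ at infinity.

Third, $\nabla\Psi$ grows at most logarithmically at $\pm\eta$. This is true of the exterior Poisson integral of $|w_2|$, and its difference from $Q$ extends harmonically across the circle. The points $\pm\eta$ can therefore be ignored in the maximum principle, by using the positive harmonic barriers $\Re\bigl((w\pm\eta)/(w\mp\eta)\bigr)^{1/2}$.

The function $\partial_1W=\partial_1\Psi$ is harmonic in $\Omega\cap\{w_1>0\}$. It vanishes on $L$, on the imaginary axis and at infinity, and is non-positive on the circle. So $\partial_1W\le0$ in this domain. Since $W\to0$ at infinity, integration along horizontal rays and symmetry give $W\ge0$.

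Next consider $\partial_2\Psi=\partial_2W-1$ in $\Omega\cap\C_+$. Since $\Psi=0$ on $L$, this function has an even harmonic extension across the interior of $L$. The extension is defined on
\[
\{|w|>\eta\}\setminus\bigl([-1,-\eta]\cup[\eta,1]\bigr).
\]
It vanishes on the two segments, because $\Psi$ is even in $w_2$. It is at most $-1$ on the circle and at infinity. So $\partial_2\Psi\le0$ in $\Omega\cap\C_+$, and hence $\Psi\le0$ near each interior point of $L$.

The super-mean-value inequality for small circles thus holds at these points. It holds on the closed disc as well, because there $\Psi$ coincides with its superharmonic majorant $\Lambda-|w_2|$. The two remaining points $\pm1$ are removable for a continuous superharmonic function.

\section{Proof of Lemma \ref{lem:network}}

Joining networks at their visible vertices adds their admittances. We use two kinds of elements. Mass and damping at a visible vertex contribute $-(m\omega^2+i\varsigma\omega)e_je_j^\top$.

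The second element is a hidden vertex of mass $k/s$, joined to visible vertices by edges of total stiffness $k$. We distribute the stiffness among types and shifts according to a probability measure that is even in the shift. Let $b_j(\xi)$ be the cosine transform of the part of this measure belonging to type $j$. Eliminating the hidden vertex gives the admittance
\begin{equation}\label{element}
k\Bigl(\diag b(0)-\frac s{s-\omega^2}\,b(\xi)b(\xi)^\top\Bigr),\qquad s>0,\ s\ne1.
\end{equation}
We allow arbitrary such measures, and integrals of elements. For each fixed $K$, these are replaced at the end by finite sums with rational shifts, changing $Y$ by at most $G^{-2}$ for $|\xi|\le K$, $y\in\cI$.

{\it Step 1.} Every symmetric matrix $F$ with entries in $\mathcal W$ equals $Y(\cdot,1)$ for an admittance whose first two $\omega$-derivatives are $O(\|F\|_{\mathcal W})$ for $|\omega-1|\le1/10$. Indeed, at $\omega=1$ the choices $s=1/2$ and $s=2$ in \eqref{element} give $kbb^\top$ and $-2kbb^\top$, up to constant diagonal matrices. The latter are removed by masses, or by elements with $b=e_j$, $s=1/2$. It now suffices to integrate the identity
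\[
\cos(\xi\cdot\ell)(e_ie_j^\top+e_je_i^\top)=4bb^\top-b'b'^\top-e_ie_i^\top,\qquad b'=\cos(\xi\cdot\ell)e_j,\quad b=\tfrac12(e_i+b').
\]

{\it Step 2.} Given $\theta'>0$, we construct a scalar admittance $Y_0(\zeta,\omega)$ such that, for $|\zeta|\le1$,
\begin{equation}\label{Y0}
Y_0(\zeta,1)=-|\zeta|,\qquad|\partial_\omega Y_0(\zeta,1)+2|\le\theta'+C(\theta')b_0(\zeta)^2.
\end{equation}
Here $b_0$ is the Fourier transform of the uniform probability measure on a circle whose radius is the first zero of the Bessel function of order zero. Thus $b_0>0$ for $|\zeta|<1$, and $b_0=0$ for $|\zeta|=1$.

A unit mass contributes $-\omega^2$, so we need to add $1-|\zeta|$. Let
\[
F_1=(1-|\zeta|)\,\chi\bigl((1-|\zeta|)/t\bigr),
\]
where $\chi\in C_0^\infty(-1,1)$ equals one near zero. By \eqref{carlson}, $\|F_1\|_{\mathcal W}=O(t^{1/2})$. For small $t$, Step 1 realises $F_1$ with $\omega$-derivative at most $\theta'/2$.

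In the unit disc, $1-|\zeta|-F_1=b_0^2F_2$ with $F_2\in\mathcal W$. Write $F_2=\int\cos^2(\zeta\cdot\ell)\,d\lambda(\ell)$, where $\lambda$ is a finite real measure. Use elements \eqref{element} with $b=b_0\cos(\zeta\cdot\ell)$ and $k=t'|d\lambda|$. Take $s=1/(1+t')$ on the positive part of $\lambda$ and $s=1/(1-t')$ on its negative part. At $\omega=1$ they contribute $b_0^2F_2+t'\|\lambda\|$, and their $\omega$-derivative is $O(b_0^2)$ for fixed $t'$. Remove the constant by a mass $t'\|\lambda\|$. For small $t'$ this gives \eqref{Y0}.

{\it Step 3.} A unit mass, together with the element \eqref{element} for $b=1$ and $k=1-s$, has admittance
\[
Y_1(\omega)=\frac{(1-s)\omega^2}{\omega^2-s}-\omega^2.
\]
We have $Y_1(1)=0$, and $|Y_1'(1)+2|\le\theta'$ for small $s$.

{\it Step 4.} Apply Step 1 to the $2n\times2n$ matrix $\left(\begin{smallmatrix}H_0&H_1\\H_1&0\end{smallmatrix}\right)$. Give the last $n$ types unit damping and eliminate them. The resulting admittance $Y_2$ is independent of $K$ and equals $H_0-iH_1^2+O(|\omega-1|)$.

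Finally, take
\[
Y=KY_0(\xi/K,\omega)P+KY_1(\omega)(I-P)+Y_2(\xi,\omega).
\]
For $K-\sqrt K\le|\xi|\le K$ we have $b_0(\xi/K)=o(1)$. Taylor's formula at $\omega=1$ gives the lemma, provided that $\theta'$ is small enough.

\section{Proof of Lemma \ref{lem:pde}}

We work in the Bloch fibres. For a $\xi$-quasiperiodic function $u_j$ on the face $j$, let $u_{jm}$ be its coefficient at the wave vector $\xi+2\pi m/h$, $m\in\mathbb Z^2$. Let $\kappa^{(m)}$ be the value of $\kappa$ at that wave vector. For small $h$ and $m\ne0$, it is positive and comparable to $|m|/h$. All estimates below are uniform on the compact set $\Xi_K\times I_B$.

{\it Attaching the graph.} Require $u_j=v_j$ on the square $Q=[-h/4,h/4]^2$, $j=1,2$. Among pairs $(v,u)$ with $u_j\in H^{1/2}_{\rm loc}$ satisfying this constraint, consider the problem
\begin{equation}\label{hybrid}
\langle\mathcal Av,v'\rangle+\sum_{j,m}\kappa^{(m)}u_{jm}\overline{u'_{jm}}=2\kappa\sum_jf_j\overline{u'_{j0}}\qquad\text{for all }(v',u').
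\end{equation}
Write $u_{j0}=v_j+z_j$. Eliminating the higher harmonics leaves a non-negative Hermitian form $\mathfrak e_h(v_j,z_j)$, which is the constrained minimum of $\sum_{m\ne0}\kappa^{(m)}|u_{jm}|^2$.

If $(v_j,z_j)=(0,1)$, the sum of the higher harmonics has modulus one on $Q$. Hence $\mathfrak e_h(0,1)\ge C^{-1}/h$.

On the other hand, $\mathfrak e_h(1,0)=O(h)$. To see this, choose a Lipschitz map $\psi$ of $\R^2$ that commutes with integer translations and vanishes on $Q/h$. The function $\exp(ih\xi\cdot\psi(x/h))$ equals one on $Q$. It differs from $e^{i\xi\cdot x}$ by $O(h)$, and the difference has gradient $O(1)$. Correct its zeroth coefficient by a bump of height $O(h)$ supported outside $Q$. Interpolation between $L^2$ and $H^1$ gives the claim.

In the unknowns $v$ and $\mathfrak e_h(0,1)^{1/2}z_j$, the matrix of \eqref{hybrid} therefore tends to $\diag(\mathcal A+\kappa P,I)$ as $h\to0$. This limit is invertible. So \eqref{hybrid} is uniquely solvable for small $h$, and
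\[
u_{j0}-f_j\to(S^\infty f)_j,\qquad\sum_{m\ne0}|u_{jm}|^2=O(h)|f|^2.
\]
Fix $h$ so that the total error is at most $\theta|f|/2$.

{\it Thickening the graph.} Represent the vertices by disjoint boxes $Q_j$, repeated periodically in the slab. The boxes $Q_1$ and $Q_2$ have the base $Q$ on their respective faces, and the other boxes do not touch the faces. Represent the edges by disjoint Lipschitz tubes that join the boxes and avoid the faces. In three dimensions this is possible by general position.

On each tube choose $a$ to be the constant for which the conductance between its ends is $h^2c_k$. Put $a=N$ on the boxes and $a=1/N$ in the rest of the slab. In the slab put
\[
\rho=N^{-2}+\sum_j\frac{h^2m_j}{|Q_j|}\mathbf 1_{Q_j},\qquad\varsigma=\sum_j\frac{h^2\varsigma_j}{|Q_j|}\mathbf 1_{Q_j}.
\]
The fibre problem for this composite is \eqref{hybrid} on quasiperiodic $H^1$ functions, with the first term replaced by
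\[
h^{-2}\int_{\rm cell}\bigl(a\nabla u\cdot\nabla\bar u'-(\omega^2\rho+i\omega\varsigma)u\bar u'\bigr).
\]
It is Fredholm of index zero. Introduce the norm
\[
\|u\|_N^2=\int_{\rm cell}a|\nabla u|^2+\sum_j\int_{Q_j}|u|^2+\|u\|^2_{H^{1/2}({\rm faces})}.
\]
The Poincar\'e inequality gives $N^{-2}\int_{\rm cell}|u|^2\le CN^{-1}\|u\|_N^2$. Testing the equation with its solution and taking real parts, we find for large $N$ that
\begin{equation}\label{garding}
\|u\|_N^2\le C\Bigl(\sum_j\int_{Q_j}|u|^2+|u_{10}|^2+|u_{20}|^2+|f|^2\Bigr).
\end{equation}

Let $N\to\infty$ along a sequence of solutions with bounded norms and convergent data $(\xi,\omega,f)$. A subsequence converges weakly in $H^1$ on the boxes and tubes, and weakly in $H^{1/2}$ on the faces. The limit is constant on each box.

Test with quasiperiodisations of fixed compactly supported Lipschitz functions that are constant near each box. Such functions are dense in the limit space. The contribution of the rest of the slab is $O(N^{-1/2})$. Hence the limit is harmonic in the tubes, with zero flux through their sides, and its box values and traces solve \eqref{hybrid}. By compact embeddings, the right-hand side of \eqref{garding} converges, and the traces converge in $L^2$.

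Suppose that $\|u\|_N=1$ and $f\to0$ along such a sequence. The limit then vanishes, by uniqueness for \eqref{hybrid}, which contradicts \eqref{garding}. Thus $\|u\|_N\le C|f|$ for all large $N$, and the fibre problems are uniquely solvable. The same compactness argument shows that their traces converge in $L^2$ to those of \eqref{hybrid}, uniformly for $|f|\le1$.

For fixed large $N$, the forms depend continuously on $(\xi,\omega)$ up to the real axis. These solutions are therefore the boundary values from $\C_+$. Integration over $\xi\in\Xi_K$ completes the proof.

\end{document}
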